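\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that squares of ordered paths\\ have polynomial Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n^2$ be the ordered graph on $v_1<\cdots<v_n$ in which two vertices are adjacent when their indices differ by one or two. Mubayi proved that $r(P_n^2,P_n^2)<cn^{19.487}$ using a flag algebra bound on the number of monochromatic copies of $K_4$, and sharper estimates have since been found by other methods. We prove $r(P_n^2,P_n^2)<64n^6$ in a few lines, by an induction whose step is a single count of edges. No auxiliary result is used. The same count gives a polynomial bound for every fixed power of the path.
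\end{abstract}

\section{Introduction}

All graphs in this note have linearly ordered vertex sets, and a copy of a graph must respect the order. Write $K_n$ for the clique and $P_n$ for the increasing path on $n$ vertices. For graphs $F$ and $H$, let $r(F,H)$ be the least $N$ for which each red/blue coloring of $\binom{[N]}{2}$ has a red $F$ or a blue $H$. The argument behind the monotone subsequence theorem of Erd\H os and Szekeres~\cite{ES35} gives $r(P_n,P_n)=(n-1)^2+1$, whereas $r(K_n,K_n)$ is exponential in $n$. The following graphs lie between these two extremes.

\begin{definition}
For $\ell\ge1$, the graph $P_n^\ell$ has vertices $v_1<\cdots<v_n$, with $v_i$ adjacent to $v_j$ exactly when $1\le|i-j|\le\ell$. It is called the $\ell$th power of $P_n$.
\end{definition}

Answering a question of Conlon-Fox-Lee-Sudakov~\cite{CFLS}, Balko-Cibulka-Kr\'al-Kyn\v cl~\cite{BCKK} showed that $r(P_n^\ell,P_n^\ell)$ is polynomial in $n$ for each fixed $\ell$. Mubayi~\cite{M} then proved that there is an absolute constant $c$ with $r(P_n^2,P_n^2)<cn^{19.487}$ for all $n>1$. His exponent comes from a lower bound on the Ramsey multiplicity of $K_4$ obtained with flag algebras.

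The exponent has been lowered several times. Gishboliner-Jin-Sudakov~\cite{GJS} proved the stronger statement $r(P_n^2,K_n)\le 8n^6$. They first find long chains of cliques, then use supersaturation to count certain pairs of cliques, and finish with two pigeonhole steps. Gir\~ao-Janzer-Janzer~\cite{GJJ} obtained $r(P_n^\ell,P_n^\ell)\le n^{4+o(1)}$ for fixed $\ell$. Their induction runs over blown-up paths with large cliques at both ends, and it needs the K\H ov\'ari-S\'os-Tur\'an theorem and a separate off-diagonal bound for its base case. Very recently Chen-Chen-Ma~\cite{CCM} reached $n^{2+o(1)}$ using dependent random choice. They also report a preprint of Le with this bound, which we have not seen.

Our purpose is to give a very short proof of Mubayi's theorem, in the following stronger form. The bound is not new in view of the work above; the contribution is the proof.

\begin{theorem}\label{main}
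$r(P_n^2,P_n^2)<64n^6$ for all $n\ge1$.
\end{theorem}

Mubayi~\cite{M} also showed that the Ramsey number of the 3-uniform clique on four vertices versus the ordered tight path on $n$ vertices is less than $6n\cdot r(P_n^2,P_n^2)$. Theorem~\ref{main} can replace his estimate in that application, where it gives $O(n^7)$.

The argument extends to higher powers, and this yields a short proof that the answer to the question in~\cite{CFLS} is positive. The exponent below is $O(\ell^2)$, so for large $\ell$ it is weaker than those cited above.

\begin{theorem}\label{powers}
Let $\ell\ge2$, $K=r(K_\ell,K_\ell)$ and $C=4\ell\binom{K}{\ell}$. Then $r(P_n^\ell,P_n^\ell)<(2n)^{2\log_2C}$ for all $n\ge1$.
\end{theorem}

The proofs in~\cite{M,GJJ} first locate a dense configuration through which two half-length paths can be joined. We avoid this search by asking of each edge whether a half-length path already ends in it. If so, the edge is counted at its left endpoint, and if not, at its right endpoint. Induction bounds both counts, and there turn out to be too few edges.

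\section{Proof of Theorem~\ref{main}}

The ingredients have precedents. The induction that halves one of the two path lengths is Mubayi's~\cite{M}. Classifying an edge by the longest path ending in it is the Erd\H os-Szekeres idea, and it was applied to powers of paths in~\cite{GJS}. The closest argument we know is due to Mubayi and Suk~\cite[Section 2]{MS}. To find a non-increasing triple in a clique with integer edge labels, they halve the range of labels by passing to a backward neighborhood of low labels or a forward neighborhood of high labels. We observe that this step, carried out in each color separately, is all that Theorem~\ref{main} requires.

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}.}
We show by induction on $a+b$ that
$$r(P_a^2,P_b^2)\le(ab)^3\qquad\text{whenever $a$ and $b$ are powers of 2.}$$
The theorem follows by taking $a=b$ with $n\le a<2n$.

If $a=1$ or $b=1$, one vertex suffices. Let $a,b\ge2$, put $N=(ab)^3$ and $h=a/2$, and suppose that some coloring of $\binom{[N]}{2}$ has no red $P_a^2$ and no blue $P_b^2$. Since $(hb)^3=N/8$, by induction every set of $N/8$ vertices contains a red $P_h^2$.

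Call a red edge \emph{late} if it joins the last two vertices of some red $P_{h+1}^2$, and \emph{early} otherwise. Each vertex $v$ has the following two properties.

\begin{itemize}
\item \emph{Fewer than $N/8$ early edges go from $v$ to the left.} Otherwise their other ends contain a red $P_h^2$, say $w_1<\cdots<w_h$. Then $w_1,\ldots,w_h,v$ is a red $P_{h+1}^2$, so $w_hv$ is late, a contradiction.

\item \emph{Fewer than $N/8$ late edges go from $v$ to the right.} Otherwise their other ends contain a red $P_h^2$, say $w_1<\cdots<w_h$. Then $v,w_1,\ldots,w_h$ is a red $P_{h+1}^2$ that starts with $v,w_1$. As $vw_1$ is late, another red $P_{h+1}^2$ ends with $v,w_1$. Their union is a red $P_{2h}^2=P_a^2$, a contradiction.
\end{itemize}

Summing over $v$ shows that there are at most $2N(N/8-1)$ red edges. By symmetry the same holds for blue. Hence $\binom N2\le 4N(N/8-1)=N(N-8)/2$, which is false. \qed

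\section{Proof of Theorem~\ref{powers}}

We repeat the argument with copies of $K_\ell$ in place of edges. The one new ingredient is the averaging bound of Erd\H os~\cite{E62} on the number of monochromatic cliques, whose proof is included.

\bigskip
\noindent{\bf Proof of Theorem~\ref{powers}.}
It suffices to show that $r(P_{2^i}^\ell,P_{2^j}^\ell)\le C^{i+j}$ for all $i,j\ge0$, since we may then take $i=j$ with $n\le2^i<2n$. We use induction on $i+j$, the case $ij=0$ being trivial. Let $i,j\ge1$, put $N=C^{i+j}$ and $h=2^{i-1}$, and suppose that some coloring of $\binom{[N]}{2}$ has no red $P_{2^i}^\ell$ and no blue $P_{2^j}^\ell$. By induction every set of $m=N/C$ vertices contains a red $P_h^\ell$.

Call a red $K_\ell$ \emph{late} if it consists of the last $\ell$ vertices of some red $P_{h+\ell-1}^\ell$, and \emph{early} otherwise. Fix a set $S$ of $\ell-1$ vertices.

Fewer than $m$ vertices $w<\min S$ make $S\cup\{w\}$ an early red clique. Otherwise these vertices contain a red $P_h^\ell$, say $w_1<\cdots<w_h$, and appending $S$ to it shows that $S\cup\{w_h\}$ is late.

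Fewer than $m$ vertices $w>\max S$ make $S\cup\{w\}$ a late red clique. Otherwise these vertices contain a red $P_h^\ell$, say $w_1<\cdots<w_h$, and $S$ followed by it is a red $P_{h+\ell-1}^\ell$ that starts with $S\cup\{w_1\}$. Another red $P_{h+\ell-1}^\ell$ ends with these $\ell$ vertices. The union of the two is a red $P_{2h+\ell-2}^\ell$, which contains a red $P_{2^i}^\ell$.

Summing over $S$ and arguing in the same way for blue, we find at most $4(m-1)\binom{N}{\ell-1}$ monochromatic copies of $K_\ell$. On the other hand, $N\ge K$ and every $K$-set contains such a copy, so there are at least $\binom NK/\binom{N-\ell}{K-\ell}=\binom N\ell/\binom K\ell$ of them. Comparing the two bounds gives
$$N-\ell+1\le 4\ell\binom K\ell(m-1)=N-C,$$
which is false because $C\ge\ell$. \qed

\end{document}
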